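\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title{A Short Proof of the Genus-One Global Mirror Theorem for the Quintic Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
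\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guo and Ross that the quantized Chiodo--Ruan transformation carries the Fan-Jarvis-Ruan-Witten theory of the quintic to its Gromov-Witten theory in genus at most one. The one-loop term of the quantization is the logarithm of a Jacobian. The grading and the string equation reduce this Jacobian to a $2\times 2$ determinant. No twisted invariants, semisimple Frobenius manifolds, or Gamma-function identities are needed to evaluate it.
\end{abstract}

\maketitle

\section{Introduction}

The Gromov-Witten (GW) theory of the Fermat quintic threefold $X\subset\bP^4$ and the Fan-Jarvis-Ruan-Witten (FJRW) theory \cite{FJR} of its defining polynomial count different objects. The Landau-Ginzburg/Calabi-Yau correspondence asserts that they are nevertheless two expansions of one theory. Chiodo and Ruan \cite{CR} established this in genus zero, by finding a linear symplectic map $\U$ that matches the two Lagrangian cones after analytic continuation. They conjectured that Givental's quantization $\widehat\U$ matches the partition functions in every genus. Guo and Ross \cite{GR} proved the conjecture through genus one, and the purpose of this paper is to give a simpler proof of their theorem.

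\begin{mainresult}[Theorem \ref{thm:main}]
Apply $\widehat\U$ to the FJRW partition function of the quintic. The resulting descendent potentials of genus zero and one are analytic continuations of the GW descendent potentials of $X$, up to an additive constant in genus one.
\end{mainresult}

The difficulty of the theorem lies in the Feynman graphs of $\widehat\U$ that contain a loop. In \cite{GR}, their sum is expressed as a double residue and lifted to two twisted semisimple theories, related by an equivariant extension of $\U$. The residue is then rewritten in terms of $R$-matrices, whose constants of integration are compared through identities among Gamma values.

Our proof stays within the original theories. The loop graphs add up to $-\frac12\log\det$ of a $6\times6$ matrix, which is essentially the differential of the change of coordinates that $\U$ induces on the Lagrangian cone. The grading splits this matrix into blocks of sizes $1$, $2$, and $3$. The string equation computes the first block, the two mirror maps compute the second, and the third has the same determinant as the first by duality. We start from the same published mirror theorems as \cite{GR}, stated in Section \ref{sec:review}, and we use no result proved in \cite{GR}.

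Several of the ideas have a history. The determinant in the first correction to a semiclassical wave function goes back to Van Vleck \cite{VV}. Aganagic, Bouchard, and Klemm \cite{ABK}, following Witten \cite{Witten}, used it to transform the genus-one free energy in the finite-dimensional quantization of the B-model. The closest precedent for our method is the work of Coates and Iritani \cite{CI}, who resummed the loop graphs of Givental's operator as a logarithmic determinant and related his quantization to the finite-dimensional one. Thus Lemmas \ref{lem:flow} and \ref{lem:oneloop} are known in substance, although we prove them in full. From \cite{GR} we borrow the formulation, the reduction by the string and dilaton equations, and the separation into vertex and loop terms. What we add is the evaluation of the determinant in Proposition \ref{prop:det}, which takes the place of Sections 5.2, 6, and 7 of the arXiv version of \cite{GR}.

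Two recent preprints address higher genus by localization. Chang, Chao, and Fan \cite{CCF} present a proof of the all-genus conjecture using mixed-spin-P fields. Guo, Janda, and Ruan \cite{GJR} use the logarithmic gauged linear sigma model to obtain a polynomial form of the correspondence for $g\geq2$. We rely on neither, and we make no claim beyond genus one.

\subsection{Plan of the Paper}

Section \ref{sec:review} fixes notation and states the results that we quote. Section \ref{sec:quantization} defines $\widehat\U$, states the theorem, and reduces it to an identity in two variables. That identity is proved in genus zero in Section \ref{sec:zero} and in genus one in Section \ref{sec:one}.

\section{Review of Mirror Symmetry for the Quintic Threefold}\label{sec:review}

We follow the normalizations of \cite{GR} and treat the two theories together, writing $\bullet$ for $CY$ or $LG$. The superscript is dropped when a statement applies to both.

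\subsection{Potentials and Lagrangian Cones}

The ambient state-space $H^{CY}$ has basis $\varphi_0,\dots,\varphi_3$, the powers of the hyperplane class of $X$. The narrow state-space $H^{LG}$ has basis $\phi_0,\dots,\phi_3$, where $\phi_m$ labels a marking of multiplicity $m+1$ on a $5$-spin curve. We denote either basis by $\Phi_m$. The pairing is $(\Phi_a,\Phi_b)=5\delta_{a+b,3}$.

Givental's space $\cH=H((z^{-1}))$ is the sum of $\cH_+=H[z]$ and $\cH_-=z^{-1}H[[z^{-1}]]$, with projections $[\;]_\pm$. We write its elements as $f=\bq+\bp$, where
\[
\bq=\sum_{k\geq0}q_kz^k,\qquad \bp=\sum_{k\geq 0}p_k(-z)^{-k-1},\qquad q_k=\sum_mq_k^m\Phi_m,
\]
and we set $\bp\cdot\bq=\sum_k(p_k,q_k)$. The symplectic form is
\[
\Omega(f,f')=\Res_{z=0}(f(-z),f'(z))=\bp\cdot\bq'-\bp'\cdot\bq.
\]
Through the dot product, a function $F$ on $\cH_+$ has a differential $dF\in\cH_-$ and a Hessian $F'':\cH_+\to\cH_-$.

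Grade $\cH$ by $\deg(\Phi_mz^k)=m+k$, and let $\cH_{\pm,j}$ be the part of $\cH_\pm$ of degree $j$. Then $\cH_{+,j}$ is dual to $\cH_{-,2-j}$, and both vanish for $j<0$. The space $\cH_{+,0}$ is spanned by $\Phi_0$. We call $\Pi:=\cH_{+,1}$ the \emph{small plane}, and we give it coordinates $(\lambda,\tau)$, for $\lambda\neq 0$, by
\[
\bq=\lambda(-z\Phi_0+\tau\Phi_1).
\]

The descendent potentials and the partition function are
\[
F_g^\bullet(\bq)=\sum_n\frac1{n!}\langle\bt(\psi)^n\rangle^\bullet_{g,n},\qquad \D^\bullet=\exp\sum_{g\geq 0}\hbar^{g-1}F_g^\bullet,\qquad \bt=\sum t_k^m\Phi_mz^k:=\bq+z\Phi_0.
\]
The FJRW correlators are $5^{2-2g}$ times the integrals of $\psi$-classes against the Witten class of the quintic on the moduli of $5$-spin curves. The potential $F_g^{LG}$ is a formal series centered at $-z\phi_0$, and $F_0^{LG}$ vanishes there to third order. The GW correlators are summed over all degrees. By the divisor equation, $\re^{t_0^1}$ serves as the Novikov variable.

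Assign to the variable $q_k^m$ the \emph{weight} $m+k-1$. The virtual dimension formula says that each $F_g$ has weight zero. The string and dilaton equations are
\begin{align}
dF_g\cdot[\bq/z]_+&=-\tfrac12\delta_{g,0}(q_0,q_0),\label{eq:string}\\
dF_g\cdot\bq&=(2-2g)F_g+\tfrac{25}3\delta_{g,1}.\label{eq:dilaton}
\end{align}
The last constant comes from $\langle\Phi_0\psi\rangle_{1,1}=-200/24$; see \cite{GRLG} for the FJRW case. If $F_g(\tau)$ denotes the value at the point $(1,\tau)$ of $\Pi$, then \eqref{eq:dilaton} gives
\begin{equation}\label{eq:scaling}
F_g(\lambda,\tau)=\lambda^{2-2g}F_g(\tau)+\tfrac{25}3\delta_{g,1}\log\lambda.
\end{equation}

The Lagrangian cone $\cL$ consists of the points $\bq+dF_0(\bq)$. Its point over $(1,\tau)$ is denoted $J(\tau,-z)$. By \eqref{eq:dilaton}, its point over $(\lambda,\tau)$ is $\lambda J(\tau,-z)$, and
\begin{equation}\label{eq:euler}
F_0(\bq)=\tfrac12\,\bp\cdot\bq\qquad\text{for }\bq+\bp\in\cL.
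\end{equation}

\subsection{Mirror Theorems in Genus Zero}

The $I$-functions $I^\bullet=\sum_{m=0}^3I_m^\bullet z^{1-m}\Phi_m$ are defined by
\[
I^{CY}(\fq,z)=z\sum_{d\geq0}\fq^{\varphi_1/z+d}\frac{\prod_{k=1}^{5d}(5\varphi_1+kz)}{\prod_{k=1}^d(\varphi_1+kz)^5},\qquad
I_m^{LG}(\ft)=\sum_{l\geq0}\frac{\ft^{5l+m}}{(5l+m)!}\prod_{k=0}^{l-1}\Big(\frac{m+1}5+k\Big)^5.
\]
The mirror maps are $\tau^\bullet=I_1^\bullet/I_0^\bullet$. Note that $\tau^{LG}=\ft+\cO(\ft^6)$.

\begin{theorem}[Givental \cite{GivMirror}, Lian--Liu--Yau \cite{LLY}; Chiodo--Ruan \cite{CR}]\label{thm:mirror0}
In both theories, $J^\bullet(\tau^\bullet,z)=I^\bullet/I_0^\bullet$.
\end{theorem}

\begin{theorem}[Chiodo--Ruan \cite{CR}]\label{thm:CR}
Put $\xi=\re^{2\pi\ri/5}$ and $h=\varphi_1/z$. The $\bC((z^{-1}))$-linear map $\U:\cH^{LG}\to\cH^{CY}$ given by
\[
\U\phi_m=\frac{-2\pi\ri\,\xi^{m+1}z^m}{\Gamma^5(1-\frac{m+1}5)}\cdot\frac{\Gamma^5(1-h)}{\Gamma(1-5h)}\cdot\frac1{\re^{2\pi\ri h}-\xi^{m+1}}
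\]
is symplectic. Under $\fq=\ft^{-5}$, there is a path from a neighborhood of $\fq=0$ to a neighborhood of $\ft=0$, avoiding $\fq=5^{-5}$, along which $I^{CY}$ continues to a function $\widetilde I^{CY}$ satisfying
\[
\U\big(\ft I^{LG}(\ft,-z)\big)=5\widetilde I^{CY}(\ft,-z).
\]
\end{theorem}

We perturb this path so that it misses the isolated zeros of $I_0^{CY}$ and $d\tau^{CY}/d\fq$. Then $\tau^{CY}$ is a local coordinate along it, so continuation in $\fq$ is also continuation in $\tau$. A tilde always refers to this continuation. Define
\[
\tau^C:=\widetilde\tau^{CY},\qquad \rho:=\frac{5\widetilde I_0^{CY}}{\ft I_0^{LG}}.
\]
The two theorems combine to give
\begin{equation}\label{eq:UJ}
\U\big(\lambda J^{LG}(\tau^{LG},-z)\big)=\rho\lambda\,\widetilde J^{CY}(\tau^C,-z).
\end{equation}

\subsection{Mirror Theorems in Genus One}

The next two formulas play no part in our computation of $\widehat\U\,\D^{LG}$. They enter only in the final comparison of Section \ref{sec:compare}.

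\begin{theorem}[Zinger \cite{Zinger}; Guo--Ross \cite{GRLG}]\label{thm:mirror1}
We have
\begin{align*}
F_1^{CY}(\tau^{CY})&=-\frac{31}3\log I_0^{CY}-\frac1{12}\log(1-5^5\fq)-\frac12\log\Big(\fq\frac{d\tau^{CY}}{d\fq}\Big)-\frac{25}{12}\log\fq,\\
F_1^{LG}(\tau^{LG})&=-\frac{31}3\log I_0^{LG}-\frac1{12}\log\big(1-(\ft/5)^5\big)-\frac12\log\frac{d\tau^{LG}}{d\ft}.
\end{align*}
\end{theorem}

\section{Birkhoff Factorization and the Quantized Operator}\label{sec:quantization}

The operator $\widehat\U$ is defined through a factorization of $\U$, so we first check that the factorization exists.

\begin{lemma}\label{lem:birkhoff}
We have $\U=S^{-1}R\,\U_0$, where $\U_0$ is constant and diagonal, $R=1+\cO(z)$ is polynomial in $z$, and $S=1+\cO(z^{-1})$ is polynomial in $z^{-1}$. All three factors are symplectic and preserve degree. Moreover, $\rho$ and $\widetilde J^{CY}$ are holomorphic at $\ft=0$, and neither $\rho$ nor $d\tau^C/d\ft$ vanishes there.
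\end{lemma}

\begin{proof}
Write $\U\phi_m=\sum_iU_{im}z^{m-i}\varphi_i$ with $U_{im}\in\bC$. A nontrivial linear combination of the functions $1/(x-\xi^{m+1})$, $0\leq m<k\leq 4$, has a nonzero numerator of degree less than $k$, so it vanishes to order less than $k$ at $x=1$. Taking $x=\re^{2\pi\ri h}$, we see that the leading $k\times k$ minor of $(U_{im})$ is nonzero. Gaussian elimination now factors $(U_{im})$ uniquely into lower unipotent, upper unipotent, and diagonal matrices. Restoring the powers of $z$ gives $S^{-1}$, $R$, and $\U_0$. The operation $M(z)\mapsto(M(-z)^*)^{-1}$ is multiplicative, fixes $\U$, and preserves the three types of factor. By uniqueness it fixes each factor, which means that they are symplectic.

For the last assertion, Theorem \ref{thm:CR} gives $5\widetilde I_i^{CY}/\ft=\sum_m(-1)^{i+m}U_{im}I_m^{LG}$, which is holomorphic at $\ft=0$. At that point, $\rho=U_{00}$ and $d\tau^C/d\ft=(U_{00}U_{11}-U_{01}U_{10})/U_{00}^2$.
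\end{proof}

From now on we identify $H^{LG}$ with $H^{CY}$ by the isometry $\U_0$, whose quantization is just this change of variables. Each theory keeps its own basis and its own coordinates $(\lambda,\tau)$. Givental's kernels
\[
\sum_{k,l}V_{kl}w^kz^l=\frac{1-R(-w)^*R(-z)}{w+z},\qquad
\sum_{k,l}\frac{W_{kl}}{w^kz^l}=\frac{S(w)^*S(z)-1}{w^{-1}+z^{-1}}
\]
have finitely many terms. They define symmetric maps $V:\cH_-\to\cH_+$ and $W:\cH_+\to\cH_-$ by $(V\bp)_k=\sum_lV_{kl}p_l$ and $(W\bq)_k=\sum_lW_{kl}q_l$. Let $\Delta$ be the second-order operator $\Delta F=\tr(VF'')$. Let $A$ be the automorphism of $\cH_+$ given by
\[
A\bq=[\U\bq]_+,\qquad A^{-1}\bq=R^{-1}[S\bq]_+.
\]
By Givental's formulas \cite{GivQuant}, the operator $\widehat\U=\widehat{S^{-1}}\widehat R\,\widehat\U_0$ is
\begin{equation}\label{eq:Uhat}
(\widehat\U\,\D)(\bq)=\re^{W\bq\cdot\bq/2\hbar}\,\big(\re^{\hbar\Delta/2}\D\big)(A^{-1}\bq).
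\end{equation}

To apply this to $\D^{LG}$, introduce a parameter $s$ and write
\begin{equation}\label{eq:G}
\re^{s\hbar\Delta/2}\D^{LG}=\exp\sum_{g\geq0}\hbar^{g-1}G_g(s,\bq).
\end{equation}
A Taylor coefficient of $G_g$ at $-z\phi_0$ is a sum over connected Feynman graphs of genus $g$ with a fixed number of legs. The sum is finite, because vertices of genus zero are at least trivalent. Hence $G_g$ is a formal series whose coefficients are polynomials in $s$. It follows that $\widehat\U\,\D^{LG}=\exp\sum_g\hbar^{g-1}F_g^C$, where
\begin{equation}\label{eq:FC}
F_g^C(\bq)=G_g(1,A^{-1}\bq)+\tfrac12\delta_{g,0}\,W\bq\cdot\bq
\end{equation}
is a formal series centered at $c:=A(-z\phi_0)$. By \eqref{eq:UJ}, $c$ is the point $(\rho(0),\tau^C(0))$ of $\Pi^{CY}$.

\begin{theorem}[{Guo--Ross \cite[Theorem 3.3]{GR}}]\label{thm:main}
For $g\leq1$, the descendent potential $F_g^{CY}$ continues analytically along the path of Theorem \ref{thm:CR}, and there is a constant $C$ such that
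\[
\widetilde F_g^{CY}=[\hbar^{g-1}]\log\big(\widehat{S^{-1}}\widehat R\,\widehat\U_0\,\D^{LG}\big)+\delta_{g,1}C.
\]
\end{theorem}

\begin{remark}\label{rem:meaning}
We regard each potential as a formal series in the variables of nonzero weight, and we continue its coefficients as functions of $(\lambda,\tau)$. We show that the coefficients of $\widetilde F_g^{CY}$ are analytic for $\tau$ near $\tau^C(0)$ and all $\lambda\neq0$, given a branch of $\log\lambda$, and that the right-hand side is the Taylor series of $\widetilde F_g^{CY}$ at $c$. In particular, the coefficients of the right-hand side converge and extend to $\lambda=1$. Substituting $\lambda=1-t_1^0$, $\tau=t_0^1/(1-t_1^0)$ and expanding in $t_1^0$ gives the statement exactly as in \cite{GR}, where $t_0^1$ is the only analytic variable.
\end{remark}

\subsection{The Block Form of $\U$}

The three steps in \eqref{eq:Uhat} correspond to three elementary symplectic maps.

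\begin{lemma}\label{lem:block}
The maps $A$, $V$, and $W$ preserve degree. Let $B:\cH_-\to\cH_-$ be the inverse transpose of $A$, so that $B\bp\cdot A\bq=\bp\cdot\bq$. Then $\U(\bq+\bp)=\BQ+\BP$, where
\[
\BQ=A(\bq-V\bp),\qquad \BP=B\bp+W\BQ.
\]
\end{lemma}

\begin{proof}
Summing geometric series gives
\[
\sum_{l\geq 0}u^l\big[R(z)(-z)^{-l-1}\big]_+=-\frac{R(z)-R(-u)}{z+u},\qquad
\sum_{l\geq 0}u^{-l}\big[S(z)z^l\big]_-=\frac{u\,(S(z)-S(u))}{u-z}.
\]
Multiply these on the left by $R(z)^{-1}=R(-z)^*$ and $S(z)^{-1}=S(-z)^*$, respectively. Comparison with the kernels yields
\[
V\bp=-R^{-1}[R\bp]_+,\qquad W\bq=-S^{-1}[S\bq]_-,
\]
and the claim about degrees follows. With $\by=\bq-V\bp$, the first formula gives
\[
\U(\bq+\bp)=S^{-1}R\by+S^{-1}[R\bp]_-.
\]
For $\BQ=A\by$ we have $R\by=[S\BQ]_+$, so the first summand is $\BQ+W\BQ$. The second summand lies in $\cH_-$. It equals $B\bp$, since $\cH_\pm$ are isotropic and therefore
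\[
\Omega(S^{-1}[R\bp]_-,A\bq)=\Omega(S^{-1}[R\bp]_-,S^{-1}R\bq)=\Omega(R\bp,R\bq)=\bp\cdot\bq.\qedhere
\]
\end{proof}

\subsection{Reduction to the Small Plane}

\begin{lemma}\label{lem:string}
Each $F_g^C$ has weight zero and satisfies the string equation \eqref{eq:string}.
\end{lemma}

\begin{proof}
Since $A$, $V$, and $W$ preserve degree, every step of \eqref{eq:Uhat} preserves weight. This proves the first claim.

Let $\hat f=\bq+\hat\bp$ be the $\cH$-valued operator with $\hat\bp=\hbar\,d$. Moving $(\bq,\hat\bp)$ from the left to the right of $\re^{\hbar\Delta/2}$, of the substitution by $A^{-1}$, or of $\re^{W\bq\cdot\bq/2\hbar}$ turns it into
\[
(\bq-V\hat\bp,\hat\bp),\qquad(A\bq,B\hat\bp),\qquad\text{or}\qquad(\bq,\hat\bp+W\bq),
\]
respectively. Lemma \ref{lem:block} therefore says that $\hat f\circ\widehat\U=\widehat\U\circ(\U\hat f)$. The string equations in all genera amount to $\mathsf L\D=0$, where
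\begin{equation}\label{eq:L}
\mathsf L=\tfrac12(q_0,q_0)+\hbar\sum_{k,m}q_{k+1}^m\frac{\partial}{\partial q_k^m}=\tfrac12\Omega(\hat f,\hat f/z).
\end{equation}
No ordering constant appears here, because $q_{k+1}^m$ commutes with $\partial/\partial q_k^m$. As $\U$ is symplectic and commutes with $z$, we obtain
\[
\mathsf L\circ\widehat\U=\widehat\U\circ\tfrac12\Omega(\U\hat f,\U\hat f/z)=\widehat\U\circ\mathsf L.
\]
Hence $\mathsf L\,\widehat\U\,\D^{LG}=0$.
\end{proof}

\begin{corollary}\label{cor:reduction}
Theorem \ref{thm:main} holds in genus $g$ provided that the function $F_g^{CY}(\tau)$ continues along the path to $\tau^C(0)$, and that $\widetilde F_g^{CY}=F_g^C+\delta_{g,1}C$ on $\Pi^{CY}$, as Taylor series at $c$.
\end{corollary}

\begin{proof}
Let $F$ have weight zero and satisfy \eqref{eq:string}. The only variable of negative weight is $q_0^0$, so $F|_{q_0^0=0}=F|_\Pi$. Since $q_1^0=-\lambda$, equation \eqref{eq:string} reads
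\[
\lambda\frac{\partial F}{\partial q_0^0}=\tfrac12\delta_{g,0}(q_0,q_0)+\sum_{(k,m)\neq(0,0)}q_{k+1}^m\frac{\partial F}{\partial q_k^m}.
\]
Induction on the power of $q_0^0$ expresses each coefficient of $F$ as a universal finite $\bC[\lambda^{\pm1},\tau]$-linear combination of $1$, $F|_\Pi$, and the derivatives of $F|_\Pi$. Together with \eqref{eq:scaling}, this continues every coefficient of $F_g^{CY}$ as described in Remark \ref{rem:meaning}. By Lemma \ref{lem:string}, the same expressions recover $F_g^C+\delta_{g,1}C$ from its restriction to $\Pi^{CY}$.
\end{proof}

\section{Genus-Zero Correspondence}\label{sec:zero}

The series \eqref{eq:G} solves the heat equation $\partial_s=\frac\hbar2\Delta$. The two leading orders in $\hbar$ are
\begin{equation}\label{eq:heat}
\partial_sG_0=\tfrac12\,dG_0\cdot VdG_0,\qquad
\partial_sG_1=dG_1\cdot VdG_0+\tfrac12\tr(VG_0''),
\end{equation}
with $G_g(0,\bq)=F_g^{LG}(\bq)$. We solve both equations along characteristics. For the rest of the paper, set
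\[
\bp=dF_0^{LG}(\bq),\qquad \by_s=\bq-sV\bp,\qquad \BQ+\BP=\U(\bq+\bp).
\]
These are formal functions of $\bq$ at $-z\phi_0$, and $\BQ=A\by_1$ by Lemma \ref{lem:block}. Since $\bp$ vanishes at $-z\phi_0$, we may substitute $\by_s$ into $G_g$. By \eqref{eq:UJ}, the map $\bq\mapsto\BQ$ restricts to
\begin{equation}\label{eq:plane}
\Pi^{LG}\to\Pi^{CY},\qquad(\lambda,\tau^{LG})\mapsto(\rho\lambda,\tau^C).
\end{equation}
By Lemma \ref{lem:birkhoff}, this is a local isomorphism taking $-z\phi_0$ to $c$. So the identity required by Corollary \ref{cor:reduction} may be checked after pulling back along \eqref{eq:plane}.

\begin{lemma}\label{lem:flow}
We have $dG_0(s,\by_s)=\bp$ and $F_0^C(\BQ)=\frac12\BP\cdot\BQ$.
\end{lemma}

\begin{proof}
Let $\epsilon(s)=dG_0(s,\by_s)-\bp$. Then $\epsilon(0)=0$, and \eqref{eq:heat} gives
\[
\frac{d\epsilon}{ds}=G_0''VdG_0-G_0''V\bp=G_0''V\epsilon.
\]
Hence $\epsilon=0$, order by order in $s$. It follows that $\frac d{ds}G_0(s,\by_s)=-\frac12\bp\cdot V\bp$. The initial value is $\frac12\bp\cdot\bq$ by \eqref{eq:euler}, so $G_0(1,\by_1)=\frac12\bp\cdot\by_1=\frac12B\bp\cdot\BQ$. Adding $\frac12W\BQ\cdot\BQ$ proves the second formula.
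\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $g=0$]
By \eqref{eq:euler}, we have $F_0^{CY}(\lambda,\tau)=\frac12[f]_-\cdot[f]_+$ for $f=\lambda J^{CY}(\tau,-z)$. By Theorems \ref{thm:mirror0} and \ref{thm:CR} and Lemma \ref{lem:birkhoff}, this formula converges and continues to $\tau^C(0)$. For $\bq\in\Pi^{LG}$, equation \eqref{eq:UJ} says that $\BQ+\BP=\rho\lambda\widetilde J^{CY}(\tau^C,-z)$. Therefore
\[
\widetilde F_0^{CY}(\BQ)=\tfrac12\BP\cdot\BQ=F_0^C(\BQ),
\]
and Corollary \ref{cor:reduction} applies.
\end{proof}

\section{Genus-One Correspondence}\label{sec:one}

Let $K:\cH_+\to\cH_-$ be the Hessian of $F_0^{LG}$ at $\bq$. Since $V$ preserves degree and $\cH_{-,j}=0$ for $j>2$, the image of $V$ lies in the six-dimensional space $\cH_{+,0}\oplus\cH_{+,1}\oplus\cH_{+,2}$. All traces and determinants below are taken on this space or its summands.

\subsection{Vertex and Loop Terms}

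The two terms in the next formula are the sums over the vertex-type and loop-type graphs of \cite{GR}.

\begin{lemma}\label{lem:oneloop}
We have $F_1^C(\BQ)=F_1^{LG}(\bq)-\frac12\log\det(1-VK)$.
\end{lemma}

\begin{proof}
Differentiating $dG_0(s,\by_s)=\bp$ with respect to $\bq$ gives $G_0''(s,\by_s)(1-sVK)=K$. In the total derivative of $G_1(s,\by_s)$, the motion of $\by_s$ cancels the term $dG_1\cdot VdG_0$ of \eqref{eq:heat}. What remains is
\[
\frac d{ds}G_1(s,\by_s)=\frac12\tr\big(VK(1-sVK)^{-1}\big)=-\frac12\frac d{ds}\log\det(1-sVK).
\]
Integrate from $s=0$ to $s=1$ and use \eqref{eq:FC}.
\end{proof}

\subsection{The Loop Determinant}

We write $\propto$ for equality up to a nonzero constant factor.

\begin{proposition}\label{prop:det}
On $\Pi^{LG}$, we have
\[
\det(1-VK)\;\propto\;\rho^4\,\frac{d\tau^C}{d\tau^{LG}}.
\]
\end{proposition}

\begin{proof}
A second derivative of $F_0^{LG}$ in directions of degrees $j$ and $j'$ has weight $2-j-j'$, so it vanishes on $\Pi^{LG}$ unless $j+j'=2$. In other words, $K$ preserves degree there. Thus
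\[
\det(1-VK)=D_0D_1D_2,\qquad D_j:=\det(1-V_jK_j),
\]
where $K_j:\cH_{+,j}\to\cH_{-,j}$ and $V_j:\cH_{-,j}\to\cH_{+,j}$ are the graded pieces. The differential of the map $\bq\mapsto\BQ$ is
\begin{equation}\label{eq:differential}
v\;\mapsto\;A(1-VK)v=[\U(v+Kv)]_+.
\end{equation}
As $A$ is constant, invertible, and degree-preserving, $D_j$ is proportional to the determinant of \eqref{eq:differential} in degree $j$.

\emph{Degree zero.} Let $f=\bq+\bp$. As in \eqref{eq:L}, the genus-zero string equation says that $\Omega(f,f/z)=0$ on $\cL^{LG}$. The bilinear form $\Omega(f,f'/z)$ is symmetric, so differentiating gives $\Omega(v+Kv,f/z)=0$ for all $v\in\cH_+$. Since $K$ is symmetric, this means that $[f/z]_-=K[f/z]_+$. Hence \eqref{eq:differential} sends $[f/z]_+=-\lambda\phi_0$ to $[\U f/z]_+=-\rho\lambda\varphi_0$, and
\[
D_0\propto\rho.
\]

\emph{Degree one.} Here \eqref{eq:differential} is the differential of \eqref{eq:plane}. The functions $\lambda$ and $\lambda\tau$ are linear coordinates on $\Pi$, with area form $\lambda\,d\lambda\wedge d\tau$. Since $\rho$ and $\tau^C$ depend only on $\tau^{LG}$, the area form of $\Pi^{CY}$ pulls back to $\rho^2\lambda\,d\lambda\wedge d\tau^C$. Hence
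\[
D_1\propto\rho^2\,\frac{d\tau^C}{d\tau^{LG}}.
\]

\emph{Degree two.} The spaces $\cH_{\pm,2}$ are dual to $\cH_{\mp,0}$. Since $V$ and $K$ are symmetric, $V_2$ and $K_2$ are the transposes of $V_0$ and $K_0$. Hence
\[
D_2=\det(1-K_0V_0)=\det(1-V_0K_0)=D_0.\qedhere
\]
\end{proof}

\subsection{Comparing with the Mirror Formulas}\label{sec:compare}

We write $\equiv$ for equality up to an additive constant.

\begin{proof}[Proof of Theorem \ref{thm:main} for $g=1$]
Lemma \ref{lem:oneloop} and Proposition \ref{prop:det} give
\begin{equation}\label{eq:law}
F_1^C(\rho\lambda,\tau^C)\equiv F_1^{LG}(\lambda,\tau^{LG})-2\log\rho-\frac12\log\frac{d\tau^C}{d\tau^{LG}}.
\end{equation}
On the other side, the first formula of Theorem \ref{thm:mirror1} continues along our path. At the end of the path, substitute
\[
\widetilde I_0^{CY}=\frac{\ft\rho I_0^{LG}}5,\qquad 1-5^5\fq=-\frac{5^5}{\ft^5}\big(1-(\ft/5)^5\big),\qquad \fq\frac d{d\fq}=-\frac\ft5\frac d{d\ft},\qquad \fq=\ft^{-5}.
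\]
The resulting coefficient of $\log\ft$ is $-\frac{31}3+\frac5{12}-\frac12+\frac{125}{12}=0$. Comparing the remaining terms with the second formula of Theorem \ref{thm:mirror1}, we find
\[
\widetilde F_1^{CY}(\tau^C)\equiv F_1^{LG}(\tau^{LG})-\frac{31}3\log\rho-\frac12\log\frac{d\tau^C}{d\tau^{LG}}.
\]
This is holomorphic at $\ft=0$ by Lemma \ref{lem:birkhoff}. Now add $\frac{25}3\log(\rho\lambda)$ to both sides and apply \eqref{eq:scaling}. Since $\frac{25}3-\frac{31}3=-2$, the right-hand side becomes that of \eqref{eq:law}. Therefore
\[
\widetilde F_1^{CY}(\rho\lambda,\tau^C)\equiv F_1^C(\rho\lambda,\tau^C),
\]
and Corollary \ref{cor:reduction} completes the proof.
\end{proof}

\end{document}
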